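\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}

\title[Automorphisms are stably products of flows]{Holomorphic automorphisms on entire curves are stably products of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an automorphism of a complex manifold $Y$ that is joined to the identity by an entire curve of automorphisms. We prove that $f \times \id$ is a composition of $244$ conjugates of a translation of $Y \times \CC^2$. It follows that, after four variables are added, every holomorphic symplectomorphism of $\CC^{2n}$ is a composition of boundedly many complete Hamiltonian flows, and that the stable group of these symplectomorphisms is uniformly perfect. We also show that the nonlinear $K_1$-group of a Stein manifold is its topological $K^{-1}$-group.
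\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vector field on a complex manifold $Y$ is complete if its flow $\varphi_u$ exists for all $u \in \CC$. By the flow length of an automorphism $f \in \Aut(Y)$ we mean the least $m$ such that
\[
f = \varphi^1_1 \circ \dots \circ \varphi^m_1
\]
with time-one maps of complete holomorphic vector fields, and $\infty$ if there is no such $m$. For closed smooth manifolds the corresponding length is finite on the identity component of the diffeomorphism group, and on the Hamiltonian group, by the simplicity theorems of Thurston \cite{Thu74} and Banyaga \cite{Ban78}. It need not be bounded, see \cite{GG04}.

In complex analysis one has approximation theorems instead. Anders\'en and Lempert \cite{And90, AL92} proved that the overshears, which are time-one maps, generate a dense proper subgroup of $\Aut(\CC^n)$ for $n \geq 2$. Forstneri\v{c} \cite{For96} proved that the symplectic shears generate a dense subgroup of the group $\Aut_{\mathrm{sp}}(\CC^{2n})$ of holomorphic symplectomorphisms. Through Varolin's density property \cite{Var01} such approximation has been carried over to many manifolds. The symplectic examples include closed coadjoint orbits \cite{DW19}, Calogero--Moser spaces \cite{AH23} and, most recently, cotangent bundles \cite{HK26}. These results do not say whether a given automorphism is equal to a finite composition of flows.

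In this paper we solve the stable form of this problem, in which one may add variables on which $f$ acts trivially. There is an evident necessary condition. Let $G \subset \Aut(Y)$ be a subgroup and $B$ a complex manifold. A map $F \colon B \to G$ is called holomorphic if $(b,y) \mapsto F(b)(y)$ is holomorphic. We say that $f$ \emph{lies on an entire curve} in $G$ if there is a holomorphic map $c \colon \CC \to G$ with $c(0) = \id$ and $c(1) = f$. The elements with this property form a subgroup, and a finite composition of time-one maps lies on an entire curve in $\Aut(Y)$. We prove a converse, with no assumption on $Y$. Denote by $\widetilde{G}$ the group of all automorphisms
\[
(y,t) \longmapsto \big(F(t)(y), \alpha(t)\big)
\]
of $Y \times \CC^2$ with $F \colon \CC^2 \to G$ holomorphic and $\alpha \in \Aut(\CC^2)$. It contains the translation $\tau(y,t_1,t_2) = (y,t_1+1,t_2)$.

\begin{theorem}\label{mainthm}
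Let $Y$ be a complex manifold, let $G \subset \Aut(Y)$ be a closed subgroup, and let $f$ lie on an entire curve in $G$. Then $f \times \id_{\CC^2}$ is a product of $244$ conjugates of $\tau$ in $\widetilde{G}$. In particular, its flow length is at most $244$, and it is a product of $122$ commutators.
\end{theorem}

Hence $f \times \id_{\CC^k}$ has finite flow length for some $k$ if and only if $f \times \id_{\CC^k}$ lies on an entire curve for some $k$. The bound depends neither on $f$ nor on $Y$.

The smooth analogue of Theorem \ref{mainthm} is elementary. An isotopy from $\id$ to $f$ gives a smooth family with $F(t+1) = f \circ F(t)$ for $t \in \RR$, and $f \times \id$ is the commutator of this family with the translation. A holomorphic solution of the same equation would trivialize the flat bundle over $\CC/\ZZ$ with monodromy $f$. There is no Oka principle for nonlinear bundles that would provide it: by Skoda \cite{Sko77} and Demailly \cite{Dem78}, a bundle with fibre $\CC^2$ over a planar domain need not even be Stein.

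Since $G$ is arbitrary, geometric structures can be preserved. For symplectic forms we obtain the following, see Proposition \ref{prop-sympl} and Example \ref{ex-cn}.

\begin{theorem}\label{thm-sympl}
For every $f \in \Aut_{\mathrm{sp}}(\CC^{2n})$, the map $f \times \id_{\CC^4}$ is a product of $246$ conjugates of a translation in $\Aut_{\mathrm{sp}}(\CC^{2n+4})$. Each factor is the time-one map of a complete Hamiltonian vector field. Every element of the group $\varinjlim_n \Aut_{\mathrm{sp}}(\CC^{2n})$ is a product of $123$ commutators.
\end{theorem}

Our second application concerns families. Solving a problem of Gromov \cite{Gro89}, Ivarsson and Kutzschebauch \cite{IK12} factored null-homotopic holomorphic maps from a Stein manifold $X$ to $\mathrm{SL}_n(\CC)$ into unipotent matrices. This identifies $K_1(\mathcal{O}(X))$ with the topological group of homotopy classes $K^{-1}(X) = \varinjlim_n [X, \mathrm{GL}_n(\CC)]$. If matrices are replaced by polynomial automorphisms, then the abelianization of the stable group is the nonlinear $K_1$-group of Connell \cite{Con74}. Its comparison with the linear one is a weak form of the stable tameness problem, for which we refer to \cite{BEW12}. We settle the holomorphic version of this comparison.

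\begin{theorem}\label{thm-k1}
Let $X$ be a Stein manifold and let $F \colon X \to \Aut(\CC^n)$ be holomorphic. If the linear part $x \mapsto d_0 F(x) \in \mathrm{GL}_n(\CC)$ is null-homotopic, then there are holomorphic maps $g_i \colon X \to \Aut(\CC^{n+2})$ with
\[
F(x) \times \id_{\CC^2} = \prod_{i=1}^{244} g_i(x) \, \tau \, g_i(x)^{-1} \quad \text{for all } x \in X \; .
\]
The linear part induces an isomorphism from the abelianization of the group $\varinjlim_n \mathcal{O}(X, \Aut(\CC^n))$ onto $K^{-1}(X)$.
\end{theorem}

The proof of Theorem \ref{mainthm} is a Baire category argument on a space of factorizations of fixed length. A small error can be absorbed approximately, at the cost of some factors that previously cancelled in pairs (Lemma \ref{lem-local}). The main point is that these pairs can be recovered by an arbitrarily small perturbation followed by braid moves (Lemma \ref{lem-recover}).

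The conjugating automorphisms are not explicit, and we do not claim that they are products of shears. We also fall short of removing the additional variables.

\begin{question}
Is $\Aut_{\mathrm{sp}}(\CC^{2n})$ itself perfect? Is it generated by complete Hamiltonian flows?
\end{question}

\section{Arbitrary complex manifolds}

Manifolds are connected and second countable, and $[g,h] = ghg^{-1}h^{-1}$. Automorphism groups carry the compact-open topology, in which they are Polish groups. We use that analytic subsets of a Polish space have the Baire property \cite[Theorem 21.6]{Kec95}.

We begin with a countable group of automorphisms of $\CC^2$. Let $Q$ be generated by
\begin{gather*}
q_1 = \tau = (t_1+1, t_2), \qquad q_2 = (t_1, t_2+1), \\
q_3 = (t_1+1, t_2+t_1), \qquad q_4 = (t_1+t_2, t_2+1), \qquad q_5 = (t_1+1, 2^{t_1} t_2) \; .
\end{gather*}
Let $\mathcal{C}$ be the conjugacy class of $\tau$ in $Q$, and put $\sigma(t) = 2t$.

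\begin{lemma}\label{lem-Q}
All $q_i^{\pm 1}$ are conjugate to $\tau$ in $\Aut(\CC^2)$. There are $c_1, \dots, c_4 \in Q$ such that
\begin{equation}\label{eq-dilation}
\sigma^M = \prod_{i=1}^{4} c_i \tau^M c_i^{-1} \quad \text{for all } M \in \ZZ \; .
\end{equation}
Moreover, $\mathcal{C}$ contains $\tau^{-1}$ and $\tau^{2^j}$ for all $j \geq 0$.
\end{lemma}
\begin{proof}
Let $b = t_1(t_1-1)/2$. Conjugating $\tau$ by $(t_1, t_2 + b)$ and by $(t_1, 2^{b} t_2)$ gives $q_3$ and $q_5$. Exchanging the coordinates turns $q_1, q_3$ into $q_2, q_4$.

The transvections $q_1^{-1} q_3$ and $q_2^{-1} q_4$ generate $\mathrm{SL}_2(\ZZ)$. Thus $Q$ contains $\rho = (-t_2, t_1)$, and $\rho^2 \tau \rho^{-2} = \tau^{-1}$. It also contains $\kappa = \tau^{-1} q_5 = (t_1, 2^{t_1} t_2)$, and $[\kappa, \tau^M] = (t_1, 2^M t_2)$. Hence \eqref{eq-dilation} holds with $(c_1, \dots, c_4) = (\kappa, \rho^2, \rho\kappa, \rho^3)$. In particular $\sigma \in Q$, and so $\tau^{2^j} = \sigma^j \tau \sigma^{-j}$ belongs to $\mathcal{C}$.
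\end{proof}

Fix $Y$ and $G$ as in Theorem \ref{mainthm}, and set
\[
N = \{ F \colon \CC \times \CC^2 \to G \text{ holomorphic} \;:\; F(0,t) = \id \text{ for all } t \} \; .
\]
We identify $F$ with the automorphism $(u,t,y) \mapsto (u,t,F(u,t)(y))$. Then $N$ is a closed subgroup of $\Aut(\CC \times \CC^2 \times Y)$, hence a Polish group. The group $Q$ acts on the factor $\CC^2$ and normalizes $N$:
\[
(q F q^{-1})(u,t) = F(u, q^{-1} t) \; .
\]
Let $H = N \rtimes Q$, where $Q$ has the discrete topology. The next lemma is modelled on Birkhoff's construction of universal entire functions \cite{Bir29}.

\begin{lemma}\label{lem-mixing}
Let $U, V \subset N$ be non-empty and open. Then $U \cap \tau^j V \tau^{-j} \neq \emptyset$ for all sufficiently large $j$.
\end{lemma}
\begin{proof}
Take $A \in U$ and $B \in V$. There is a compact set $K \subset \CC \times \CC^2 \times Y$ such that every element of $N$ which is close enough to $A$ on $K$ lies in $U$, and likewise for $B$ and $V$. Choose $r$ with $|t_1| \leq r$ on $K$, and let $j > 2r$. By Runge's theorem there are polynomials $\chi_\nu(t_1)$ that converge uniformly to $1$ on $\{|t_1| \leq r\}$ and to $0$ on $\{|t_1 - j| \leq r\}$. Define $F_\nu \in N$ by
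\[
F_\nu(u,t) = A\big(\chi_\nu(t_1) u, \, t\big) \circ B\big((1-\chi_\nu(t_1)) u, \, \tau^{-j} t\big) \; .
\]
Since $A(0,\cdot) = B(0,\cdot) = \id$, we have $F_\nu \to A$ and $\tau^{-j} F_\nu \tau^{j} \to B$ uniformly on $K$.
\end{proof}

Let $N_0 = \{F \in N : F(u,0) = \id \text{ for all } u\}$. For $F \in N_0$ and $l \geq 0$ we write
\[
F_l = \sigma^l F \sigma^{-l}, \quad \text{that is,} \quad F_l(u,t) = F(u, 2^{-l} t) \; .
\]
Then $F_l \to 1$ as $l \to \infty$. The estimate in the following lemma is the one used to linearize an attracting fixed point, cf.\ \cite[Appendix]{RR88}. We do not assert that the products converge in $N$, since a limit of automorphisms need not be surjective.

\begin{lemma}\label{lem-contraction}
For every neighbourhood $V$ of $1$ in $N$ there is an open neighbourhood $V'$ of $1$ such that $F_0 F_1 \cdots F_{l-1} \in V$ for all $F \in V' \cap N_0$ and all $l \geq 1$.
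\end{lemma}
\begin{proof}
Let $d$ be the distance of a complete Riemannian metric on $Y$. We may assume that $V$ is defined by $d(F(u,t)(y), y) < \varepsilon$ for $|u|, |t| \leq r$ and $y$ in a compact set $K$. Let $L$ be the closed $\varepsilon$-neighbourhood of $K$, which is compact. Cover $L$ by finitely many charts in which $d$ is comparable to the Euclidean distance. The Schwarz lemma in these charts gives $\delta > 0$ with the following property. If $\phi \colon \CC^2 \to Y$ is holomorphic, $\phi(0) \in L$ and $d(\phi(t), \phi(0)) < \delta$ for $|t| \leq r$, then
\[
d(\phi(t), \phi(0)) \leq \frac{\varepsilon |t|}{3r} \quad \text{for } |t| \leq r \; .
\]
Define $V'$ like $V$, with $\delta$ and $L$ in place of $\varepsilon$ and $K$. For $F \in V' \cap N_0$ and $|u|, |t| \leq r$, the map $F_j(u,t)$ moves each point of $L$ by at most $2^{-j}\varepsilon/3$. If we apply $F_{l-1}(u,t), \dots, F_0(u,t)$ successively to a point of $K$, then it stays in $L$ and moves by at most $2\varepsilon/3$ in total.
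\end{proof}

\begin{lemma}\label{lem-splitting}
Every $F \in N$ can be written as $F = F' \cdot \tau F'' \tau^{-1}$ with $F', F'' \in N_0$, in such a way that $F' \to 1$ and $F'' \to 1$ as $F \to 1$.
\end{lemma}
\begin{proof}
Define $C, P \in N$ by $C(u,t) = F(u,0)$ and $P(u,t) = F(t_1 u, 0)$. Then $F' = F C^{-1} P$ is the identity at $t = 0$, and $P^{-1} C$ is the identity at $t = (1,0)$. Take $F'' = \tau^{-1} P^{-1} C \tau$.
\end{proof}

We now set up the space of factorizations. A \emph{letter} is a pair $p = (x,q) \in N \times Q$. Its \emph{type} is $q$, its \emph{value} is $\pi(p) = x q x^{-1} \in H$, and we put $\bar{p} = (x, q^{-1})$. The group $H$ acts continuously on letters by
\[
(n q') \cdot (x,q) = (n \, q' x q'^{-1}, \; q' q q'^{-1}), \qquad n \in N, \; q' \in Q \; .
\]
This action commutes with $p \mapsto \bar{p}$, and $\pi(h \cdot p) = h \pi(p) h^{-1}$.

A \emph{string} is a finite sequence $\xi = p_1 \cdots p_m$ of letters. The strings of length $m$ form the Polish space $(N \times Q)^m$, on which $H$ acts diagonally. Juxtaposition denotes concatenation, and we put
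\[
w(\xi) = \pi(p_1) \cdots \pi(p_m), \qquad \bar{\xi} = \bar{p}_m \cdots \bar{p}_1 \; .
\]
A \emph{move} replaces two adjacent letters $p \, p'$ by $(\pi(p) \cdot p') \, p$, or does the inverse. This is the Hurwitz action of the braid group. Every move is a homeomorphism of $(N \times Q)^m$ that preserves $w$. We write $\xi \sim \eta$, and call the strings equivalent, if they differ by finitely many moves.

We identify $q \in Q$ with the letter $(1,q)$, so that the type of a string, i.e.\ the sequence of the types of its letters, is again a string. The type is locally constant, and passing to the type commutes with moves. The following facts are standard for Hurwitz actions, cf.\ the proof of the Conway--Parker theorem in \cite[Appendix]{FV91}.

\begin{lemma}\label{lem-moves}
Let $\xi, \eta, \zeta$ be strings with $w(\zeta) = 1$.
\begin{enumerate}
\item We have $\xi \, \eta \sim (w(\xi) \cdot \eta) \, \xi$ and $\xi \, \eta \sim \eta \, (w(\eta)^{-1} \cdot \xi)$.
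\item A substring $\zeta$ can be shifted to any position without changing any letter. If $h$ lies in the group generated by the values of the letters of $\xi$, then $\xi \, \zeta \sim \xi \, (h \cdot \zeta)$.
\item If $\xi = p_1 \cdots p_m$, then $\xi \, \bar{\xi} \sim p_1 \bar{p}_1 \cdots p_m \bar{p}_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by moving one letter at a time. For a letter $p$ it gives $\zeta \, p \sim p \, \zeta$ and $p \, \zeta \sim (\pi(p) \cdot \zeta) \, p$, which proves (2). For (3), shift the innermost pair of $\xi \, \bar{\xi}$ to the end and repeat.
\end{proof}

A \emph{null pair} is a string $p \, \bar{p}$ in which the type of $p$ belongs to $\mathcal{C}$.

\begin{lemma}\label{lem-local}
There is a string $\Lambda$ consisting of $48$ null pairs such that, for every neighbourhood $\mathcal{U}$ of $\Lambda$, the closure of $w(\mathcal{U})$ contains a neighbourhood of $1$ in $N$.
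\end{lemma}
\begin{proof}
For $M = 2^j$ let $S_M$ be the string of the four letters $c_i \tau^M c_i^{-1}$, and let $S = S_1$. By Lemma \ref{lem-Q} these letters lie in $\mathcal{C}$, and $w(S_M) = \sigma^M$. Let $D$ be the concatenation of the four strings $c_i \cdot (S \, \bar{S})$. The group generated by the values of the letters of $D$ contains $c_i \sigma^j c_i^{-1}$, and this element carries the $i$-th letter of $S$ to the $i$-th letter of $S_M$. By parts (2) and (3) of Lemma \ref{lem-moves},
\[
E := D \, S \, \bar{S} \; \sim \; D \, S_M \, \bar{S}_M \; .
\]
Fix a sequence of moves that leads from the right-hand side to $E$, and apply it to the strings $D \, (x \cdot S_M) \, \bar{S}_M$ with $x \in N$. We obtain strings $E_M(x)$ that depend continuously on $x$ and satisfy
\begin{equation}\label{eq-EM}
E_M(1) = E, \qquad w(E_M(x)) = [x, \sigma^M] \; .
\end{equation}

Put $\Lambda_0 = E \, S \, \bar{S}$ and let $\mathcal{U}_0$ be a neighbourhood of $\Lambda_0$. Choose neighbourhoods $V$ of $1 \in N$ and $\mathcal{E}$ of $E$ such that
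\begin{equation}\label{eq-perturb}
\big(\psi \cdot (E' \, S)\big) \, \bar{S} \in \mathcal{U}_0 \quad \text{for all } \psi \in V, \; E' \in \mathcal{E} \; .
\end{equation}
Let $V'$ be given by Lemma \ref{lem-contraction}. We claim that every $F \in V' \cap N_0$ lies in the closure of $w(\mathcal{U}_0)$.

The elements $A = [F, \sigma^M] = F F_M^{-1}$ belong to $N_0$ and tend to $F$ as $M = 2^j \to \infty$. Fix any such $M$ with $A \in V'$. It suffices to show that $A \in w(\mathcal{U}_0)$. As $F_l \to 1$, we can choose $l$ with $E' := E_M(F_l) \in \mathcal{E}$. By \eqref{eq-EM} we have $w(E') = [F_l, \sigma^M] = A_l$. By the choice of $V'$ we have $\psi := A_0 A_1 \cdots A_{l-1} \in V$. The value of $w$ on the string \eqref{eq-perturb} is
\[
\psi A_l \cdot \sigma \psi^{-1} \sigma^{-1} = (A_0 A_1 \cdots A_l) (A_1 \cdots A_l)^{-1} = A \; ,
\]
which proves the claim.

By the claim and Lemma \ref{lem-splitting}, the string $\Lambda_0 \, (\tau \cdot \Lambda_0)$ has the required property of neighbourhoods. This property is invariant under moves. The string has length $96$, and by Lemma \ref{lem-moves}(3) it is equivalent to a string of $48$ null pairs.
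\end{proof}

By Lemma \ref{lem-mixing} and Baire's theorem there is $z \in N$ such that the elements $\tau^{-j} z \tau^{j}$, $j \geq 0$, are dense in $N$. We fix the strings
\[
\theta = q_1 \, q_1^{-1} \cdots q_5 \, q_5^{-1} \quad \text{and} \quad \gamma = \theta \, (z,\tau) \, (z,\tau^{-1})
\]
of lengths $10$ and $12$.

\begin{lemma}\label{lem-replace}
Let $Z$ be a closed set of strings that is invariant under moves. Let $T$ and $T'$ consist of the same number of null pairs, and let $R$ be any string. If $\gamma \, T' R \in Z$, then $\gamma \, T R \in Z$.
\end{lemma}
\begin{proof}
Let $\Gamma \subset H$ be generated by the values of the letters of $\gamma$. It contains $Q$ and $z \tau z^{-1}$. Therefore it contains $x \tau x^{-1}$ for all $x$ in a dense subset of $N$, and with it all $[x, \tau^j] = x \cdot (\tau^j x \tau^{-j})^{-1}$. By Lemma \ref{lem-mixing} we can choose $x$ in this subset, and $j$, such that $x$ is near a given element of $N$ and $\tau^j x \tau^{-j}$ is near $1$. So $\Gamma \cap N$ is dense in $N$. Consequently the $\Gamma$-orbit of any letter in $N \times \mathcal{C}$ is dense in $N \times \mathcal{C}$.

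By Lemma \ref{lem-moves}(2) we may apply an element of $\Gamma$ to each null pair of $T'$ separately without leaving $Z$. The resulting strings accumulate at $\gamma \, T R$.
\end{proof}

Let $\mathcal{R}_k$ be the set of strings whose type consists of $\theta$ followed by $k$ pairs of the form $q \, q^{-1}$ with $q \in \mathcal{C}$. Here $q$ may vary from pair to pair, and there is no condition on the $N$-components of the letters. For $1 \leq r \leq 49$ let
\[
\mathcal{S}_r = \{ \gamma \, T R \;:\; T \text{ consists of } r \text{ null pairs}, \; R \in \mathcal{R}_{50-r} \} \; .
\]
These strings have length $122$. The next lemma produces $49$ null pairs out of one. It plays the role of the displacement argument by which Burago, Ivanov and Polterovich \cite{BIP08} shorten products of commutators, with Lemma \ref{lem-mixing} in place of disjoint supports.

\begin{lemma}\label{lem-recover}
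Let $Z$ be a closed set of strings that is invariant under moves. If $\mathcal{S}_{49} \subset Z$, then $\mathcal{S}_1 \subset Z$.
\end{lemma}
\begin{proof}
Let $\gamma \, T R \in \mathcal{S}_1$. The letters of $\theta$ generate $Q$. By Lemma \ref{lem-moves}(2), the type of $R$ is therefore equivalent to $\theta$ followed by $49$ copies of the pair $\tau \, \tau^{-1}$. We apply the same moves to $R$ itself and cut the last $98$ letters in the middle. So we may assume that $R = \Theta \, \xi \, \xi'$, where $\Theta$ has type $\theta$, and $\xi$ and $\xi'$ have length $49$ and the alternating types
\[
(\tau, \tau^{-1}, \dots, \tau) \quad \text{and} \quad (\tau^{-1}, \tau, \dots, \tau^{-1}) \; .
\]
In particular, $\xi'$ and $\bar{\xi}$ have the same type.

For $a = \tau^{2^j}$ we have $a \cdot (x, \tau^{\pm 1}) = (a x a^{-1}, \tau^{\pm 1})$. Applying Lemma \ref{lem-mixing} to $49$ pairs of open sets with a common large exponent $2^j$, we see that the pairs $(\xi, a \cdot \bar{\xi})$ are dense among all pairs $(\xi, \xi')$ of the above types. Since $Z$ is closed, we may assume that $\xi' = a \cdot \bar{\xi}$.

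We have $a \in \mathcal{C}$ by Lemma \ref{lem-Q}. By Lemma \ref{lem-replace} we may thus assume that $T = p \, \bar{p}$ with $p = (1,a)$. Shift $T$ to the end of the string. Lemma \ref{lem-moves}(1) gives
\[
\xi \, (a \cdot \bar{\xi}) \, p \, \bar{p} \; \sim \; \xi \, p \, \bar{\xi} \, \bar{p} \; \sim \; \xi \, \bar{\xi} \, p' \, \bar{p}, \qquad p' = w(\xi) \cdot p \; .
\]
The image of $w(\xi)$ in $Q$ is $\tau$, so $p'$ has type $a$, and $\Theta \, p' \, \bar{p} \in \mathcal{R}_1$. By Lemma \ref{lem-moves}(3), the string $\xi \, \bar{\xi}$ is equivalent to a string $T'$ of $49$ null pairs. Hence
\[
\gamma \, T R \; \sim \; \gamma \, T' \, \Theta \, p' \, \bar{p} \; \in \; \mathcal{S}_{49} \subset Z \; . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Lambda$ be as in Lemma \ref{lem-local}. Let $Z \subset (N \times Q)^{122}$ be the closure of the set of all strings that are equivalent to a string
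\begin{equation}\label{eq-good}
\gamma \, T R \, \Lambda \quad \text{with a null pair } T \text{ and } R \in \mathcal{R}_1 \; .
\end{equation}
This is a non-empty Polish space, it is invariant under moves, and $w(Z) \subset N$. Shifting $\Lambda$ next to $T$ and using Lemma \ref{lem-replace}, we obtain $\mathcal{S}_{49} \subset Z$. Then $\mathcal{S}_1 \subset Z$ by Lemma \ref{lem-recover}.

We claim that for every non-empty open set $O \subset Z$ the closure of $w(O)$ has interior points. After applying moves to $O$, we may assume that it contains a string \eqref{eq-good}. If $\Lambda'$ is close to $\Lambda$, then it has the same type, so $R \, \Lambda' \in \mathcal{R}_{49}$ and $\gamma \, T R \, \Lambda' \in \mathcal{S}_1 \subset Z$. Hence $\gamma \, T R \, \Lambda' \in O$ for all $\Lambda'$ in a neighbourhood $\mathcal{U}$ of $\Lambda$. Thus $w(O) \supset w(R) \, w(\mathcal{U})$, and the claim follows from Lemma \ref{lem-local}.

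By the claim, the preimage in $Z$ of a closed nowhere dense subset of $N$ is nowhere dense. Baire's theorem for $Z$ now shows that $w(Z)$ is not meagre in $N$.

Let $\Sigma$ be the set of elements of $N$ that are products of $122$ factors, each conjugate in $H$ to some $q_i^{\pm 1}$. Moves permute the conjugacy classes of the types, and the type is locally constant. Therefore $w(Z) \subset \Sigma$. The set $\Sigma$ is analytic and not meagre, so it is comeagre in some non-empty open set $V \subset N$. It is invariant under conjugation by $\tau$, and the union of the sets $\tau^j V \tau^{-j}$ is dense by Lemma \ref{lem-mixing}. Hence $\Sigma$ is comeagre in $N$. For every $F \in N$ the sets $\Sigma$ and $F \Sigma$ then intersect. Since $\Sigma = \Sigma^{-1}$, we conclude that
\[
N = \Sigma \cdot \Sigma \; .
\]

Let $c \colon \CC \to G$ be holomorphic with $c(0) = \id$ and $c(1) = f$. Then $F(u,t) = c(u)$ is an element of $N$. Restriction to $u = 1$ is a homomorphism $H \to \widetilde{G}$ that sends $F$ to $f \times \id$. By Lemma \ref{lem-Q} it sends each $q_i^{\pm 1}$ to a conjugate of $\tau$. So $f \times \id$ is a product of $244$ conjugates of $\tau$.

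Finally, $g \tau g^{-1}$ is the time-one map of the complete vector field $g_* (\partial / \partial t_1)$. As $\tau$ is conjugate to $\tau^{-1}$, a product of two conjugates of $\tau$ has the form $g \tau g^{-1} \cdot h \tau^{-1} h^{-1} = [g \tau g^{-1}, h g^{-1}]$.
\end{proof}

\section{Symplectic manifolds}

Let $\Omega$ be a holomorphic symplectic form on $Y$. We use coordinates $(t_1,t_2,s_1,s_2)$ on $\CC^4$ and equip $Y \times \CC^4$ with the symplectic form $\Omega + ds_1 \wedge dt_1 + ds_2 \wedge dt_2$. The translation $t_1 \mapsto t_1 + 1$ is again denoted by $\tau$. It is the time-one map of a complete Hamiltonian vector field, and so are all of its symplectic conjugates.

\begin{proposition}\label{prop-sympl}
Assume that $H^1(Y,\CC) = 0$. Let $f$ lie on an entire curve in the group $G$ of symplectic automorphisms of $(Y,\Omega)$. Then $f \times \id_{\CC^4}$ is a product of $246$ conjugates of $\tau$ by symplectic automorphisms of $Y \times \CC^4$.
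\end{proposition}
\begin{proof}
Let $\widehat{G}$ be the group of symplectic automorphisms of $Y \times \CC^4$ that cover an element of $\widetilde{G}$ under the projection $(y,t,s) \mapsto (y,t)$. We first show that the homomorphism $\widehat{G} \to \widetilde{G}$ is surjective.

Let $\Phi(y,t) = (F(t)(y), \alpha(t))$ be an element of $\widetilde{G}$. The closed form $\Xi = \Phi^* \Omega - \Omega$ on $Y \times \CC^2$ restricts to zero on each $Y \times \{t\}$. Hence
\[
\Xi = a_1 \wedge dt_1 + a_2 \wedge dt_2 + k \, dt_1 \wedge dt_2 \; ,
\]
where $a_1, a_2$ are closed holomorphic $1$-forms on $Y$ that depend holomorphically on $t$. Since $H^1(Y,\CC) = 0$, integration from a base point of $Y$ gives holomorphic functions $b_i(y,t)$ with $d_Y b_i = a_i$. The form $\Xi - d(b_1 dt_1 + b_2 dt_2)$ is closed and a multiple of $dt_1 \wedge dt_2$. So it is the pull-back of an exact form on $\CC^2$. Altogether, $\Xi = d\beta$ for a holomorphic form $\beta = \beta_1(y,t) \, dt_1 + \beta_2(y,t) \, dt_2$. Define $s' = s'(y,t,s)$ by
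\[
s_1' \, d\alpha_1 + s_2' \, d\alpha_2 = s_1 \, dt_1 + s_2 \, dt_2 - \beta \; .
\]
For fixed $(y,t)$ this is an affine isomorphism $s \mapsto s'$. Taking the exterior derivative of the equation shows that $(y,t,s) \mapsto (\Phi(y,t), s')$ is symplectic. This proves the surjectivity.

An element $(y,t,s) \mapsto (y,t,s')$ of the kernel satisfies $\sum_i d(s_i' - s_i) \wedge dt_i = 0$. So it has the form
\[
\nu_\phi(y,t,s) = (y, t, s + \nabla \phi(t)), \qquad \phi \in \mathcal{O}(\CC^2) \; .
\]
We apply Theorem \ref{mainthm} to the closed subgroup $G$ and lift the conjugating elements to $\widehat{G}$. This expresses $f \times \id_{\CC^4}$ as a product of $244$ conjugates of $\tau$ and one map $\nu_\phi$. The difference equation $\psi - \psi \circ \tau^{-1} = \phi$ has a solution $\psi \in \mathcal{O}(\CC^2)$, because its obstruction lies in $H^1(\CC^2 / \langle \tau \rangle, \mathcal{O})$, which vanishes by Cartan's Theorem B. Thus $\nu_\phi = \nu_\psi \tau \nu_\psi^{-1} \cdot \tau^{-1}$. The symplectic map $(y,t,s) \mapsto (y,-t,-s)$ conjugates $\tau$ to $\tau^{-1}$, so $\nu_\phi$ contributes two more conjugates of $\tau$.
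\end{proof}

\begin{example}\label{ex-cn}
Every $f \in \Aut_{\mathrm{sp}}(\CC^{2n})$ lies on an entire curve in $\Aut_{\mathrm{sp}}(\CC^{2n})$. Indeed, write $f = A \circ g$ with $A$ affine symplectic and $g(z) = z + O(|z|^2)$. The affine symplectic group is a connected complex Lie group, so $A$ is a finite product of exponentials and lies on an entire curve. For $g$ we use the usual rescaling
\begin{equation}\label{eq-rescale}
c(u)(z) = u^{-1} g(uz), \qquad c(0) = \id \; ,
\end{equation}
which is holomorphic in $(u,z)$ and consists of symplectic automorphisms. Now Proposition \ref{prop-sympl} applies. Grouping the $246$ factors in pairs gives $123$ commutators, and Theorem \ref{thm-sympl} is proved.
\end{example}

\begin{example}
Let $B$ be a complex manifold with $H^1(B,\CC) = 0$, and let $f$ be a symplectic automorphism of $Y = T^*B$ that fixes the zero section pointwise. Since the zero section is Lagrangian, $f$ acts trivially on its normal bundle. In local coordinates we thus have $f(x,v) = (x + O(|v|), v + O(|v|^2))$. If $m_u$ denotes fibrewise multiplication by $u$, then $m_u^{-1} f m_u$ is symplectic and extends holomorphically to $u = 0$ as the identity. So Proposition \ref{prop-sympl} applies to $f$. No density property of $B$ or of $T^*B$ is needed.
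\end{example}

\section{Families over Stein manifolds}

We use two results about a Stein manifold $X$. By Grauert's Oka principle, every continuous map $X \to \mathrm{GL}_n(\CC)$ is homotopic to a holomorphic one, see \cite[Chapter 5]{For17}. By the theorem of Ivarsson and Kutzschebauch \cite{IK12}, every null-homotopic holomorphic map $X \to \mathrm{SL}_n(\CC)$ is a finite product of holomorphic maps with values in upper or lower unitriangular matrices.

\begin{proof}[Proof of Theorem \ref{thm-k1}]
Let $Y = X \times \CC^n$ and let $G = \mathcal{O}(X, \Aut(\CC^n))$ be the closed subgroup of automorphisms of $Y$ over $X$. We show that $F$ lies on an entire curve in $G$. Write
\[
F(x)(z) = b(x) + A(x) \, g(x)(z), \qquad g(x)(z) = z + O(|z|^2) \; .
\]
The factor $g$ lies on the curve \eqref{eq-rescale}, and the translation by $b$ lies on the curve of translations by $ub$. Since $A$ is null-homotopic, we have $\det A = e^{\phi}$ with $\phi \in \mathcal{O}(X)$, and $A = \operatorname{diag}(e^{\phi}, 1, \dots, 1) \, A'$ with a null-homotopic map $A' \colon X \to \mathrm{SL}_n(\CC)$. The diagonal factor lies on the curve obtained by replacing $\phi$ with $u \phi$. Each unitriangular factor $U$ of $A'$ lies on the curve $I + u(U - I)$. Hence Theorem \ref{mainthm} applies to $F$. The elements of $\widetilde{G}$ are automorphisms of $X \times \CC^{n+2}$ over $X$, which gives the factorization.

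For the second assertion, let $\lambda(F) \in K^{-1}(X)$ be the class of $x \mapsto d_0 F(x)$. The homotopy class does not change if the derivative is taken at a point of $\CC^n$ that depends continuously on $x$. By the chain rule, $\lambda$ is therefore a homomorphism from $\varinjlim_n \mathcal{O}(X, \Aut(\CC^n))$ to the abelian group $K^{-1}(X)$. It is surjective by Grauert's Oka principle. If $\lambda(F) = 0$, then the linear part of $F \times \id_{\CC^k}$ is null-homotopic for some $k$. By the first assertion, $F \times \id_{\CC^{k+2}}$ is a product of $122$ commutators. So the kernel of $\lambda$ is the commutator subgroup.
\end{proof}

\end{document}
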